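\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\setof}[2]{\{#1\,|\,#2\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\title{Determinants of Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20N05, 05B15}
\keywords{Moufang loop, loop determinant, group determinant, isotopy, half-isomorphism}

\begin{document}

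\begin{abstract}
We prove that the loop determinant does not determine a finite Moufang loop, even up to isotopy and even in odd order. This answers a question of Kinyon, Stuhl and Vojt\v{e}chovsk\'{y}. For odd $p$, counterexamples occur in every pseudovariety of Moufang $p$-loops that properly contains the $p$-groups. On the other hand, the determinant always determines the nucleus and the lattice of normal subloops. It determines the loop itself if the loop is simple or if its associators are central of order at most two.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a set with a multiplication and a neutral element $1$. If all translations $L_g:x\mapsto gx$ and $R_g:x\mapsto xg$ are bijective, then $Q$ is a \emph{loop}. It is a \emph{Moufang loop} if the equivalent identities
\begin{equation}\label{eq:moufang}
 xy\cdot zx=x(yz\cdot x),\qquad (xy\cdot x)z=x(y\cdot xz)
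\end{equation}
hold. We define the \emph{associator} $[x,y,z]$ by $x\cdot yz=(xy\cdot z)[x,y,z]$. The \emph{nucleus} $N(Q)$ consists of the elements that make every associator containing them trivial, and the \emph{center} $Z(Q)$ consists of the nuclear elements that commute with all of $Q$. Two loops are \emph{isotopic} if there are bijections $\alpha_1$, $\alpha_2$, $\alpha_3$ between them with $\alpha_1x\cdot\alpha_2y=\alpha_3(xy)$. All loops below are finite.

Regard the translations as permutation matrices acting on the vector space $\CC Q$ with basis $Q$, and take commuting variables $\xi_g$, $g\in Q$. The \emph{loop matrix} and the \emph{loop determinant} \cite{J} are
\[
 X_Q=\sum_{g\in Q}\xi_gL_g,\qquad \Theta_Q=\det X_Q\,.
\]
For a Moufang loop the $(a,b)$ entry of $X_Q$ is $\xi_{ab\inv}$, so $\Theta_Q$ is, up to sign, the determinant of the multiplication table. Two loops \emph{have the same determinant} if a renaming of the variables turns one determinant into the other or its negative. This certainly happens if their loop matrices are \emph{conjugate}, that is, if $X_{Q'}=CX_QC\inv$ after a renaming, where $C$ is a constant complex matrix.

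\medskip

For groups, $\Theta_Q$ is the group determinant of Dedekind and Frobenius. Formanek and Sibley showed that it loses no information.

\begin{proposition}[\cite{FS}]\label{prp:fs}
Groups with the same determinant are isomorphic.
\end{proposition}

One can prove this by recovering the unordered pairs $\{gh,hg\}$ from the determinant; see \cite{HJ,Man}. This produces a \emph{half-isomorphism}, a bijection $\varphi$ with $\varphi(gh)\in\{\varphi g\cdot\varphi h,\ \varphi h\cdot\varphi g\}$. By a theorem of Scott \cite{Scott}, a half-isomorphism of groups is an isomorphism or an anti-isomorphism. After work of Gagola and Giuliani \cite{GG} and of Grishkov \emph{et al} \cite{GGRS}, Scott's theorem was extended by Kinyon, Stuhl and Vojt\v{e}chovsk\'{y} as follows.

\begin{proposition}[\cite{KSV}]\label{prp:ksv}
If every element of $Q/N(Q)$ is a square, then the only half-isomorphisms from the Moufang loop $Q$ to a Moufang loop are isomorphisms and anti-isomorphisms.
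\end{proposition}

This applies to Moufang loops of odd order and to \emph{automorphic} Moufang loops, those whose inner mappings are automorphisms. The open question that motivates these results, as formulated in \cite{KSV}, is whether Proposition \ref{prp:fs} holds in every class of Moufang loops in which Scott's theorem holds.

Isotopic loops have the same determinant, and there are isotopic but nonisomorphic Moufang loops of order $81$. The real question is therefore whether the determinant determines the loop \emph{up to isotopy}. For general Latin squares it does not, by work of Ford and Johnson \cite{FJ} and of Donovan, Johnson and Wanless \cite{DJW}. We know of no earlier answer for Moufang loops. Our main result gives a negative answer at every prime.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ with the following property. For every prime $p$ and infinitely many $s$, there are at least $p^{\gamma s^2}$ pairwise nonisotopic Moufang loops of order $p^s$ with conjugate loop matrices, and hence with the same determinant.

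These loops are centrally nilpotent of class at most $3$. Their associators are central, of order dividing $p$ if $p$ is odd and dividing $4$ if $p=2$. For $p=3$ the loops are automorphic, of class $2$ and of exponent $3$. Nonisotopic pairs with all these properties exist already in order $3^7$, and in order $p^9$ for every $p\geq5$.
\end{theorem}

The exponent $s^2$ cannot be improved for conjugate loop matrices; see Proposition \ref{prp:upper}. Moreover, for odd $p$ the counterexamples appear as soon as one goes beyond $p$-groups. A \emph{pseudovariety} is a class of finite loops closed under subloops, homomorphic images and finite direct products.

\begin{theorem}\label{thm:maximal}
Let $p$ be an odd prime. If a pseudovariety of Moufang loops contains all $p$-groups and one nonassociative loop of order a power of $p$, then it contains arbitrarily large families of pairwise nonisotopic loops with the same determinant.
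\end{theorem}

A substantial part of Proposition \ref{prp:fs} nevertheless survives in all Moufang loops.

\begin{theorem}\label{thm:sees}
If Moufang loops $Q$, $Q'$ have the same determinant, then there is a bijection $\varphi:Q\to Q'$ with $\varphi1=1$ such that:
\begin{enumerate}
\item[(i)] $\varphi(ghg)=\varphi g\cdot\varphi h\cdot\varphi g$ for all $g$, $h\in Q$,
\item[(ii)] $K$ is a normal subloop of $Q$ if and only if $\varphi K$ is a normal subloop of $Q'$, and then $Q/K$ and $Q'/\varphi K$ have the same determinant,
\item[(iii)] $\varphi N(Q)=N(Q')$, and $\varphi(gh)=\varphi g\cdot\varphi h$ whenever $g$ or $h$ lies in $N(Q)$.
\end{enumerate}
\end{theorem}

Proposition \ref{prp:fs} is the case $N(Q)=Q$ of part (iii). We use Theorem \ref{thm:sees} to recover the whole loop in two cases.

\begin{theorem}\label{thm:positive}
Let $Q$ be a Moufang loop. Suppose that $Q$ is simple, or that all its associators are central of order at most $2$. Then every Moufang loop with the same determinant as $Q$ is isomorphic to $Q$.
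\end{theorem}

Every integer $m\geq3$ is divisible by $4$ or by an odd prime, so Theorems \ref{thm:main} and \ref{thm:positive} combine to give an exact boundary.

\begin{corollary}
The Moufang loops whose associators are central of order dividing $m$ are determined up to isotopy by their determinants if and only if $m\leq2$.
\end{corollary}

In a Moufang loop of class $2$, associators have order dividing $6$ \cite{Hsu}. Thus Theorem \ref{thm:positive} covers all such loops of order prime to $3$, and the bounds on the class in Theorem \ref{thm:main} are best possible for every $p$. It also covers all code loops, for some of which Scott's theorem fails (see \cite{BGPR}, where it is also shown that half-isomorphic code loops are isomorphic). So the validity of Scott's theorem in a class of Moufang loops is neither sufficient nor necessary for that of Proposition \ref{prp:fs}.

\medskip

We will use the following facts about Moufang loops from \cite[Chapter VII]{Bruck}. Three elements with trivial associator generate a group (Moufang's theorem), and hence so do any two elements. Loops isotopic to a Moufang loop are Moufang. The nucleus is normal, and it contains every $n$ with $[n,x,y]=1$ for all $x$, $y$. Inner mappings preserve powers. The inner mappings $L_{xy}\inv L_xL_y$ and $R_{xy}\inv R_yR_x$ are pseudo-automorphisms with commutators as companions, so they are automorphisms if all commutators are nuclear.

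\section{Loops with the Same Determinant}

This section leads up to Theorem \ref{thm:nucleus}, which recovers the nucleus from the determinant. Let $(Q,\cdot)$ be a Moufang loop. We first record the standard description of its isotopes. For $e\in Q$, let $Q^e$ be the set $Q$ with the product $(g\cdot he)e\inv$. This is a loop isotopic to $Q$, with neutral element $1$ and left translations $R_e\inv L_gR_e$.

\begin{lemma}\label{lem:isotopes}
Every loop isotopic to $Q$ is isomorphic to some $Q^e$.
\end{lemma}
\begin{proof}
Let $(\alpha_1,\alpha_2,\alpha_3)$ be an isotopy from a loop onto $Q$. By \eqref{eq:moufang}, each triple $(L_c,R_c,L_cR_c)$ is an isotopy of $Q$ onto itself, so we may assume that $\alpha_11=1$. Then $\alpha_2=\alpha_3=R_e\alpha_1$, where $e=\alpha_21$, and $\alpha_1$ is an isomorphism onto $Q^e$.
\end{proof}

Call a Moufang loop $(Q,*)$ on the same set a \emph{twin} of $Q$ if its neutral element is $1$ and its determinant equals $\Theta_Q$, with no renaming. Every Moufang loop with the same determinant as $Q$ is isomorphic to a twin. Indeed, $L_{cg}=L_cR_cL_gR_c\inv$, so the renaming $\xi_g\mapsto\xi_{cg}$ changes $\Theta_Q$ at most by a sign. We can therefore match the neutral elements, and then the coefficient of $\xi_1^{|Q|}$ fixes the sign.

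Fix a twin $(Q,*)$, with left translations $L'_g$. Each isotope $(Q,*)^e$ is again a twin. So is the opposite loop, whose loop matrix is the transpose of that of $(Q,*)$ conjugated by the inversion map. Note that inversion is an isomorphism of $(Q,*)$ onto its opposite.

As in the theory of $k$-characters \cite{HJ}, we extract information from the symmetrized traces
\[
 \sigma(Y_1,\dots,Y_j)=\sum_{\pi\in S_j}\tr(Y_{\pi1}\cdots Y_{\pi j})\,.
\]
We write $\|Y\|^2=\tr(YY^T)$ for a real matrix $Y$.

\begin{lemma}\label{lem:traces}
Fix $c\in Q$ and put $M_g=L_gL_c\inv$ and $M'_g=L'_g(L'_c)\inv$. For a real linear combination $Y$ of the $M_g$, let $Y'$ be the same combination of the $M'_g$.
\begin{enumerate}
\item[(i)] $Y$ and $Y'$ have the same characteristic polynomial, and $\sigma(Y_1,\dots,Y_j)=\sigma(Y'_1,\dots,Y'_j)$ for all such combinations $Y_1,\dots,Y_j$.
\item[(ii)] The expressions $g\inv$, $g^2$ and $ghg$ have the same values in both loops.
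\item[(iii)] $\tr(M_gYM_g^TY^T)=\tr(M'_gY'(M'_g)^T(Y')^T)$. In particular, $Y$ commutes with $M_g$ if and only if $Y'$ commutes with $M'_g$.
\item[(iv)] If $L_aL_c\inv L_b=L_d$ and $L_bL_c\inv L_a=L_e$, then
\[
 \{a*(c\inv*b),\ b*(c\inv*a)\}=\{d,e\}\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $\det L_c$ and $\det L'_c$ are the coefficient of $\xi_c^{|Q|}$ in $\Theta_Q$. Hence $\det Y=\det Y'$ for all $Y$. Since $M_c=M'_c=I$, the characteristic polynomials agree, and so $\tr Y^j=\tr(Y')^j$. Now polarize.

(ii) Use (i) with $c=1$, and recall that a permutation matrix has trace $|Q|$ only if it is the identity. The traces $\tr(L_gL_h)$ determine inverses. Then $\sigma(L_g,L_g,L_k\inv)=6\tr(L_{g^2}L_k\inv)$ determines squares. Finally, $L_gL_hL_g=L_{ghg}$ gives
\[
 \sigma(L_g,L_g,L_h,L_k\inv)=8\tr(L_{ghg}L_k\inv)+\tfrac83\,\sigma(L_{g^2},L_h,L_k\inv)\,,
\]
which determines $ghg$.

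(iii) We have $M_g^T=M_{cg\inv c}$, so $(Y^T)'=(Y')^T$ by (ii). Both claims now follow from (i) and the identities
\begin{align*}
 \sigma(M_g,M_g^T,Y,Y^T)&=16\|Y\|^2+8\tr(M_gYM_g^TY^T)\,,\\
 \|M_gY-YM_g\|^2&=2\|Y\|^2-2\tr(M_gYM_g^TY^T)\,.
\end{align*}

(iv) Put $Y=M_d+M_e$. By hypothesis,
\[
 0=\|M_aM_b+M_bM_a-Y\|^2=2|Q|+2\tr(M_aM_bM_a^TM_b^T)-\tfrac23\,\sigma(M_a,M_b,Y^T)+\|Y\|^2\,.
\]
By (i) and (iii), every term on the right is unchanged when we pass to the twin. Hence $L'_a(L'_c)\inv L'_b+L'_b(L'_c)\inv L'_a=L'_d+L'_e$. Apply both sides to the basis vector $1$.
\end{proof}

\begin{lemma}\label{lem:normal}
A normal subloop $K$ of $Q$ is a normal subloop of $(Q,*)$ with the same cosets, and $(Q/K,*)$ is a twin of $Q/K$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:traces} with $c=1$. The matrix $E=|K|\inv\sum_{k\in K}L_k$ averages over the cosets of $K$, so it is a symmetric idempotent commuting with all $L_g$. Then $E'$ is symmetric with eigenvalues in $\{0,1\}$, hence idempotent, and it commutes with all $L'_g$.

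Write $x\sim y$ if the $(x,y)$ entry of $E'$ is positive, that is, if $x\in K*y$. By the previous paragraph, $\sim$ is an equivalence relation preserved by all $L'_g$. The class of $g$ is therefore $K*g=g*K$. It follows that inversion preserves $\sim$, and hence so do the right translations of $(Q,*)$. Thus $\sim$ is a congruence, and $K$ is normal in $(Q,*)$.

On the image of $E$, the matrix $L_g$ acts as the left translation by $Kg$ in $Q/K$, and likewise for the twin. Hence $Kg=Kh$ if and only if $\sigma(E,L_g,L_h\inv)=6\tr(EL_gL_h\inv)$ is nonzero, so the cosets agree. Finally, $\tr(EY^j)=\tr(E'(Y')^j)$ for all $j$. So the restrictions of $Y$ and $Y'$ to the image of $E=E'$ have the same determinant.
\end{proof}

Put $N=N(Q)$. We call the twin \emph{straight} if $n*h=nh$ and $h*n=hn$ for all $n\in N$ and $h\in Q$. The last step of the next proof is the two-subloop argument of \cite[Section 2]{KSV}.

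\begin{lemma}\label{lem:straight}
Either $(Q,*)$ or its opposite is straight.
\end{lemma}
\begin{proof}
Let $n\in N$ and $g$, $h\in Q$, and put $\tilde n=g\inv ng\in N$. Then $L_{ng}=L_nL_g=L_gL_{\tilde n}$, so Lemma \ref{lem:traces}(iv) yields
\begin{equation}\label{eq:based}
 \{(ng)*(g\inv*h),\ h*(g\inv*(ng))\}=\{nh,\ h\tilde n\}\,.
\end{equation}
For $g=1$ this reads
\begin{equation}\label{eq:half}
 \{n*h,\ h*n\}=\{nh,\ hn\}\,.
\end{equation}
Let
\[
 A=\setof{n\in N}{n*h=nh\ \ \forall h\in Q},\qquad B=\setof{n\in N}{h*n=nh\ \ \forall h\in Q}\,.
\]
Suppose that $n\in N\setminus A$, and choose $g$ with $n*g\neq ng$. By \eqref{eq:half}, $g*n=ng\neq gn$. Thus $g\inv*(ng)=n$ and $\tilde n\neq n$. For every $h$, the element $h*n$ lies in $\{nh,h\tilde n\}$ by \eqref{eq:based} and in $\{nh,hn\}$ by \eqref{eq:half}, so it equals $nh$. We have shown that $N=A\cup B$.

For $a$, $b\in A$ and $h\in Q$, we get from \eqref{eq:half} and \eqref{eq:moufang} that
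\[
 (ab)*(ha)=(a*b)*(h*a)=a*(b*h)*a=a(bh)a=ab\cdot ha\,.
\]
Hence $A$ is a subgroup of $N$. The same argument in the opposite twin shows that $B$ is a subgroup. A group is not the union of two proper subgroups, so $N=A$ or $N=B$, and \eqref{eq:half} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:nucleus}
Twins have the same nucleus.
\end{theorem}
\begin{proof}
We may assume that $(Q,*)$ is straight. Let $*_e$ be the product of $(Q,*)^e$, so that $(g*_eh)*e=g*(h*e)$. We claim that every $(Q,*)^e$ is straight. If the elements of $N$ commute with all of $Q$, this is immediate from Lemma \ref{lem:straight}.

Otherwise choose $n_0\in N$ and $g\in Q$ with $n_0g\neq gn_0$. By Lemma \ref{lem:straight}, $(Q,*)^e$ is straight if and only if $n_0*_eg=n_0g$. This holds for $e=g$, since two elements generate a group. Hence $n_0*_ge=n_0e=n_0*e$ for all $e$, which says that $n_0$, $e$, $g$ associate in $(Q,*)$. By Moufang's theorem so do $n_0$, $g$, $e$. Therefore $n_0*_eg=n_0*g=n_0g$, and the claim follows.

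Now $n*_eh=nh=n*h$ for all $n\in N$ and $e$, $h\in Q$, so $N$ lies in the nucleus of $(Q,*)$. The reverse inclusion follows by symmetry.
\end{proof}

\section{Locally Isotopic Loops}

Our counterexamples are loops that look isotopic through each character of a central subgroup, although no single isotopy works for all characters. This mechanism is borrowed from the class-preserving outer automorphisms of Burnside \cite{Burnside} and the isospectral nilmanifolds of Gordon and Wilson \cite{GW}.

For a subgroup $U\leq Z(Q)$ and a homomorphism $\chi:U\to\CC^\times$, put
\[
 \varepsilon_\chi=|U|\inv\sum_{u\in U}\overline{\chi(u)}L_u,\qquad W_\chi=\varepsilon_\chi(\CC Q)\,.
\]
Then $\CC Q=\bigoplus_\chi W_\chi$, the projection $\varepsilon_\chi$ commutes with all translations, and $\varepsilon_\chi(ug)=\chi(u)\varepsilon_\chi(g)$.

\begin{lemma}\label{lem:local}
Let $(Q,\cdot)$ and $(Q,*)$ be Moufang loops with a common central subgroup $U$, and suppose that $u*g=ug$ for all $u\in U$, $g\in Q$. Suppose that for every $\chi$ there is $e\in Q$ such that $(Q,*)$ and $(Q,\cdot)^e$ induce the same operation modulo $\ker\chi$. Then the two loop matrices are conjugate.
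\end{lemma}
\begin{proof}
For all $g$, $h\in Q$ we have
\[
 L'_g\varepsilon_\chi(h)=\varepsilon_\chi(g*h)=\varepsilon_\chi((g\cdot he)e\inv)=R_e\inv L_gR_e\,\varepsilon_\chi(h)\,.
\]
So we may conjugate by the operator that acts on each $W_\chi$ as the corresponding $R_e\inv$.
\end{proof}

Fix a prime $p$ and an integer $k\geq1$. Put $m=p$ if $p$ is odd and $m=4$ if $p=2$. Let $S=\mathbb{Z}/m\mathbb{Z}$, and let $\OO=S[\theta]$ be the quotient of the polynomial ring over $S$ by a monic polynomial of degree $k$ that is irreducible modulo $p$. Then $\OO$ is a free $S$-module of rank $k$, and its only ideals are the $p^i\OO$. For odd $p$ it is the field of order $p^k$.

Let $V=\OO\times S\times\OO$. For $v=(a,b,c)$ and $v'=(a',b',c')$ in $V$, put $\omega(v,v')=ab'-a'b$. Let $\Delta(v_1,v_2,v_3)\in\OO$ be the determinant with rows $v_1$, $v_2$, $v_3$. Given an alternating biadditive map $\beta:V\times V\to\OO$, we define a loop $Q(\beta)$ on $V\times3\OO\times\OO$ by
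\begin{equation}\label{eq:product}
\begin{split}
 (v,w,u)(v',w',u')=\bigl(&v+v',\ w+w'+3\omega(v,v'),\\
 &u+u'+(2c+c')\omega(v,v')+cw'+\beta(v,v')\bigr)\,.
\end{split}
\end{equation}
Its order is $3^{3k+1}$ if $p=3$ and $m^{4k+1}$ otherwise. For $p=3$ and $\beta=0$, this is Zassenhaus's construction of commutative Moufang loops.

The elements $(0,0,u)$ form a central subgroup $U$, which we identify with $\OO$. We write $v(x)$, $a(x)$, $b(x)$, $c(x)$, $w(x)$ for the coordinates of $x\in Q(\beta)$, and we evaluate $\omega$, $\beta$, $\Delta$ on loop elements through $v$. By \eqref{eq:product}, the elements $(v,w,u)$ and $(v',w',u')$ commute if and only if both of
\begin{equation}\label{eq:comm}
 6\omega(v,v'),\qquad 3(c+c')\omega(v,v')+cw'-c'w+2\beta(v,v')
\end{equation}
vanish. These are the differences between the last two coordinates of their two products.

\begin{lemma}\label{lem:basic}
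The loop $Q(\beta)$ is Moufang and centrally nilpotent of class at most $3$. It satisfies $[x,y,z]=\Delta(x,y,z)\in U$, and
\[
 Q(\beta)^e=Q(\beta+\Delta(\cdot,\cdot,e))\,.
\]
If $p=3$, then $Q(\beta)$ is automorphic, of class $2$ and of exponent $3$.
\end{lemma}
\begin{proof}
Since $\omega$ is biadditive, $Q(\beta)/U$ is a group of class at most $2$. Let us subtract the last coordinate of $x_1x_2\cdot x_3$ from that of $x_1\cdot x_2x_3$, writing $c_i=c(x_i)$ and $\omega_{ij}=\omega(x_i,x_j)$. The term $\beta$ contributes nothing, the term $cw'$ contributes $3c_1\omega_{23}$, and the cubic term contributes
\begin{multline*}
 (2c_2+c_3)\omega_{23}+(2c_1+c_2+c_3)(\omega_{12}+\omega_{13})-(2c_1+c_2)\omega_{12}\\
 -(2c_1+2c_2+c_3)(\omega_{13}+\omega_{23})=-2c_1\omega_{23}-c_2\omega_{13}+c_3\omega_{12}\,.
\end{multline*}
The total is $\Delta(x_1,x_2,x_3)$. This proves the formulas for the associator and for the isotopes. The elements $x(y\cdot xz)$ and $(xy\cdot x)z$ differ by $\Delta(x,y,xz)+\Delta(xy,x,z)=0$, so the loop is Moufang.

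Let $p=3$. Then $w=0$ throughout, $Q(\beta)/U\cong V$ is abelian, and $(v,0,u)^j=(jv,0,ju)$. By \eqref{eq:comm} and the associator formula, each of the standard generators $R_x\inv L_x$, $L_{xy}\inv L_xL_y$, $R_{xy}\inv R_yR_x$ of the inner mapping group has the form $z\mapsto z\cdot\eta(v(z))$ with $\eta:V\to U$ additive. Such a map is an automorphism.
\end{proof}

For an endomorphism $\lambda$ of the additive group of $\OO$, put
\[
 \beta_\lambda(v,v')=\lambda(bc'-b'c),\qquad Q_\lambda=Q(\beta_\lambda)\,.
\]
For $r\in\OO$, let $\ba_r$, $\bb$, $\bc_r$ be the elements $(v,0,0)$ with $v=(r,0,0)$, $(0,1,0)$, $(0,0,r)$, respectively.

\begin{lemma}\label{lem:conjugate}
The loop matrices of all the loops $Q_\lambda$ are conjugate.
\end{lemma}
\begin{proof}
Let $\chi$ be a character of $U=\OO$, and let $I$ be the largest ideal contained in $\ker\chi$. The characters $t\mapsto\chi(rt)$, $r\in\OO$, are trivial on $I$, and there are $|\OO/I|$ distinct ones. So they exhaust the characters trivial on $I$. As $I=p^i\OO$ for some $i$, we have $\lambda(I)\subseteq I$. Hence there is $r\in\OO$ with $\chi(\lambda t)=\chi(rt)$ for all $t$.

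Now $\Delta(v,v',\ba_r)=r(bc'-b'c)$. By Lemma \ref{lem:basic}, the products in $Q_\lambda$ and in $Q_0^{\ba_r}$ agree modulo $\ker\chi$. Apply Lemma \ref{lem:local}.
\end{proof}

It remains to tell the loops $Q_\lambda$ apart.

\begin{lemma}\label{lem:rigid}
If an isomorphism $\psi:Q_\lambda\to Q_\mu$ fixes $\ba_1$, $\ba_\theta$, $\bb$ and $\bc_1$, then $2\lambda=2\mu$.
\end{lemma}
\begin{proof}
Since $U$ is the set of associators, $\psi$ restricts to an additive automorphism $\rho$ of $\OO$. From $[\ba_r,\bb,x]=r\,c(x)$ we obtain
\[
 \rho(c(x))=c(\psi x),\qquad \rho(\theta\,c(x))=\theta\,c(\psi x)\,.
\]
Thus $\rho$ commutes with multiplication by $\theta$, and $x=\bc_1$ gives $\rho(1)=1$. So $\rho$ is the identity. Since also $a(x)=[x,\bb,\bc_1]$ and $b(x)=[\ba_1,x,\bc_1]$, we have $v(\psi x)=v(x)$ for all $x$.

The element $\psi\bc_r$ commutes with $\bc_1$, because $\bc_r$ does. By \eqref{eq:comm}, $w(\psi\bc_r)=0$, so $\psi\bc_r\in\bc_rU$. The commutator of $\bb$ and $\bc_r$ is $2\lambda(r)\in U$ in $Q_\lambda$ and $2\mu(r)\in U$ in $Q_\mu$. As $U$ is central and fixed pointwise by $\psi$, these are equal.
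\end{proof}

\begin{lemma}\label{lem:small}
Let $p$ be odd and $k\geq2$. If $Q_\lambda$ is isotopic to $Q_0$, then $\lambda$ is $\OO$-linear.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:isotopes} there is an isomorphism $\psi:Q_0\to Q_\lambda^e$. If $p=3$, then $Q_0$ is commutative. So $\bb$ and $\bc_r$ commute in $Q_\lambda^e$, which gives $\lambda(r)+a(e)r=0$.

Let $p\geq5$. If $v(x)\neq0$, then $[x,y,z]$ is trivial for all $z$ if and only if $v(y)\in\OO v(x)\cap V$. This set has $p^k$ elements if $b(x)=0$ and $p$ elements otherwise. Hence $\psi$ and $\psi\inv$ preserve each of the conditions $v(x)=0$ and $b(x)=0$.

Put $y=\psi\bb$, so that $b(y)\neq0$. In $Q_0$ the elements $\bc_r$ form an abelian subgroup centralized by $\bb$. We have $b(\psi\bc_r)=0$, and $6\omega(y,\psi\bc_r)=0$ gives $a(\psi\bc_r)=0$. The additive map $r\mapsto c(\psi\bc_r)$ is therefore injective. So the image of our subgroup consists of elements $z_t=((0,0,t),w_t,u_t)$, one for each $t\in\OO$. Since $z_1$ and $z_t$ commute, \eqref{eq:comm} gives $w_t=tw_1$. Since $y$ and $z_t$ commute, it gives
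\[
 c(y)tw_1-t\,w(y)+2b(y)\lambda(t)+2t\,\Delta(y,z_1,e)=0\,.
\]
Hence $\lambda$ is $\OO$-linear.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p^s$ be the order of the loops $Q_\lambda$, so that $k\leq s\leq8k+2$. Choose a set $\Lambda$ of $p^{k^2}$ additive endomorphisms of $\OO$ whose doubles are distinct, and fix $\nu\in\Lambda$. For each $\lambda\in\Lambda$ with $Q_\lambda$ isotopic to $Q_\nu$, choose $e$ and an isomorphism $\psi_\lambda:Q_\lambda\to Q_\nu^e$. Record $e$ and the images of $\ba_1$, $\ba_\theta$, $\bb$, $\bc_1$.

If $\lambda$ and $\mu$ have the same record, then Lemma \ref{lem:rigid} applies to $\psi_\mu\inv\psi_\lambda$, and so $\lambda=\mu$. There are at most $p^{5s}$ records. Thus the loops $Q_\lambda$, $\lambda\in\Lambda$, fall into at least $p^{k^2-5s}$ isotopy classes, and $k^2-5s\geq s^2/65$ for all large $k$. Lemmas \ref{lem:basic} and \ref{lem:conjugate} supply the other properties.

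For the last assertion, take $p$ odd, $k=2$ and $\lambda(t)=t^p$. By Lemma \ref{lem:small}, $Q_0$ and $Q_\lambda$ are not isotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
It suffices to show that the pseudovariety $\mathcal{M}$ contains every loop $Q=Q(\beta)$ constructed for the prime $p$. Let $M\in\mathcal{M}$ be a nonassociative loop of least $p$-power order. Then $M$ is centrally nilpotent \cite{Gl}, so its subloops have $p$-power order. Its Frattini subloop $\Phi$, which consists of the nongenerators, is normal with elementary abelian quotient \cite[Chapter VI]{Bruck}.

All proper subloops and proper quotients of $M$ are groups. Hence $M$ is generated by three elements but not by two, and $M/\Phi\cong\FF_p^3$. An element of $\Phi$ together with any two elements of $M$ generates a proper subloop, so $\Phi\leq N(M)$. Also, if $Z$ is a central subgroup of order $p$, then all associators lie in $Z$, and therefore $Z\leq\Phi$.

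Commutators are nuclear, so the mappings $L_{xy}\inv L_xL_y$ and $R_{xy}\inv R_yR_x$ are automorphisms of $M$. This means that the associator is a homomorphism in its first and in its last argument. Comparing the five bracketings of $txyz$ gives
\[
 [tx,y,z]\,[t,x,yz]=[t,x,y]\,[t,xy,z]\,[x,y,z]\,,
\]
so it is a homomorphism in the middle argument as well. It therefore induces a nonzero alternating trilinear map on $M/\Phi=\FF_p^3$. We identify $Z$ with $\FF_p$ so that this map is the determinant.

Expanding $\Delta$ in an $\FF_p$-basis of $V$, we find linear maps $\pi_1,\dots,\pi_j:V\to\FF_p^3$ and elements $u_1,\dots,u_j\in U$ such that
\[
 \Delta(v,v',v'')=\sum_{i=1}^j\det(\pi_iv,\pi_iv',\pi_iv'')\,u_i\,.
\]
Consider the subloop
\[
 P=\setof{(x,y_1,\dots,y_j)\in Q\times M^j}{y_i\Phi=\pi_iv(x)\text{ for all }i}
\]
and its central subgroup $D=\setof{(\sum_iz_iu_i,z_1,\dots,z_j)}{z_i\in Z}$. All associators of $P$ lie in $D$, so $P/D$ is a $p$-group. The projection $P\to M^j$ is injective on $D$, so $P$ embeds in $P/D\times M^j\in\mathcal{M}$. Finally, $P$ projects onto $Q$, and hence $Q\in\mathcal{M}$.
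\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sees}]
By Lemma \ref{lem:straight}, we may assume that $Q'$ is a straight twin of $Q$. The identity map has the required properties by Lemma \ref{lem:traces}(ii), Lemma \ref{lem:normal} and Theorem \ref{thm:nucleus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $(Q,*)$ be a straight twin of $Q$, and let $N$ be their common nucleus. If $Q$ is a group, then the two operations coincide.

Suppose that $Q$ is simple and nonassociative. Then so is $(Q,*)$. By Liebeck's classification \cite{Liebeck}, every such loop is isomorphic to the Paige loop over some field $\FF_q$, which has order $q^3(q^4-1)/\gcd(2,q-1)$. It suffices to see that this number determines $q$. If it did not, we would have $q^3(q^4-1)=2r^3(r^4-1)$ for prime powers $q$ odd and $r$ even. Then $r<q$, while $q^3$ divides one of the coprime numbers $r^2\pm1$. This is impossible.

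Now suppose that the associators of $Q$ generate a central subgroup $A$ of exponent at most $2$. The inner mapping $R_{yz}\inv R_zR_y$ sends $x$ into $xA$ and preserves squares, so it fixes $x^2$. Hence squares are nuclear, and $Q/N$ is an elementary abelian $2$-group. Given $g$, $h\in Q$, we can therefore write $ghg=nh$ with $n\in N$. By Lemma \ref{lem:traces}(ii) and straightness,
\begin{equation}\label{eq:squares}
 (g*h)^2=(g*h*g)*h=(n*h)*h=nh^2=(gh)^2\,.
\end{equation}

We claim that the two loops induce the same operation modulo $Z=Z(Q)$. By Lemmas \ref{lem:normal} and \ref{lem:straight}, $*$ induces either the given or the opposite operation on the group $Q/A$. In the first case we are done. In the second, \eqref{eq:squares} gives $(gh)^2=(hg)^2$ for all $g$, $h$. With $h=g\inv x$ this becomes $x^2=g\inv x^2g$. So squares are central, $Q/Z$ is abelian, and the claim holds again.

Thus $g*h=f(g,h)\cdot gh$ with $f(g,h)\in Z$. By \eqref{eq:squares}, the values of $f$ lie in $\Omega=\setof{z\in Z}{z^2=1}$. Since the twin is straight and has nucleus $N$, the value $f(g,h)$ depends only on $gN$ and $hN$. Also $f(g,g)=1$. Define a loop $E$ on $\Omega\times Q/N$ by
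\[
 (z,x)(z',y)=(zz'f(x,y),\,xy)\,.
\]
Both $\cdot$ and $*$ satisfy \eqref{eq:moufang}, and $Z$ is central in both loops. So the products of values of $f$ arising on the two sides of \eqref{eq:moufang} are equal, and $E$ is Moufang.

Every square in $E$ is trivial. Hence $E$ is commutative, and \eqref{eq:moufang} reduces to $xy\cdot zx=yz$. Replacing $z$ by $zx$ shows that $E$ is associative. So $E$ is an elementary abelian $2$-group, and it splits over $\Omega$. That is, there is a map $t:Q/N\to\Omega$ with $t(x)t(y)f(x,y)=t(xy)$. The map $g\mapsto t(gN)g$ is an isomorphism of $(Q,\cdot)$ onto $(Q,*)$.
\end{proof}

\section{Remarks and open problems}

We first show that the families in Theorem \ref{thm:main} are as large as possible, up to the value of $\gamma$. Moufang loops of prime power order are centrally nilpotent \cite{Gl,GlW}, so the following bound applies to them.

\begin{proposition}\label{prp:upper}
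Let $Q$ be a centrally nilpotent loop of order $p^s$. There are at most $p^{s(s-1)/2}$ loop operations $*$ on the set $Q$ whose left translations are $L'_g=CL_gC\inv$ for some matrix $C$.
\end{proposition}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $U\leq Z(Q)$ have order $p$. The relations $L_1=I$ and $L_uL_g=L_gL_u=L_{ug}$ for $u\in U$ survive conjugation. Hence $U$ is central in $(Q,*)$ and $L'_u=L_u$, so $C$ preserves every $W_\chi$. For trivial $\chi$, this and the induction hypothesis leave at most $p^{(s-1)(s-2)/2}$ possibilities for $(Q/U,*)$. Fix one, and fix a faithful character $\chi$ of $U$.

The free group on symbols $\ell_g$, $g\in Q$, acts on $(Q/U,*)$ by left translations. Let $H$ be the stabilizer of the coset $U$. When $\ell_g$ acts as $L'_g$, the vector $\varepsilon_\chi(1)$ is an eigenvector of $H$, with character $\eta$, say. We have $g*h=x$ if and only if $\ell_x\inv\ell_g\ell_h\in\ker\eta$, so $\eta$ determines $*$. But $\eta$ also occurs in the fixed $H$-module $W_\chi$ on which $\ell_g$ acts as $L_g$. This module has dimension $p^{s-1}$, so there are at most $p^{s-1}$ possibilities for $\eta$.
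\end{proof}

This argument needs conjugate matrices, and we have no such bound for equal determinants.

\begin{problem}
Is the number of nonisomorphic Moufang loops of order $n$ with a given determinant at most $n^{O(\log n)}$?
\end{problem}

Theorem \ref{thm:maximal} gives a necessary condition for extending Proposition \ref{prp:fs} to a pseudovariety of Moufang loops of odd order containing all groups of odd order. A positive answer to the next problem would make it sufficient.

\begin{problem}
Let $Q$ be a Moufang loop of odd order whose subloops of prime power order are groups. Is every Moufang loop with the same determinant isotopic to $Q$?
\end{problem}

In Theorems \ref{thm:sees} and \ref{thm:positive} both loops are assumed to be Moufang. Our final example shows that the Moufang property itself cannot be read from the determinant.

\begin{example}
Let $F$ be a field of order $p^k$ with $k\geq2$, and let $T=\setof{d^{p-1}}{d\in F^\times}$. For $j\in\{1,p\}$, define a loop $P_j$ on $T\times F^2\times F$ by
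\[
 (t,v,u)(s,x,y)=\bigl(ts,\ v+tx,\ su+y+\det(v,x)^j\bigr)\,.
\]
The case $j=1$ is modelled on Zorn's vector matrices. For $g=(t,v,u)$ put $\hat g=(t-1,v)\in F^3$, so that $\widehat{gh}=\hat g+t\hat h$. In $P_1$, the products $g_1g_2\cdot g_3$ and $g_1\cdot g_2g_3$ differ only in the last coordinate, by $\det(\hat g_1,\hat g_2,\hat g_3)$. As in Lemma \ref{lem:basic}, it follows that $P_1$ is Moufang. In $P_p$, with $h=(s,x,y)$, the last coordinates of $gh\cdot h$ and $g\cdot hh$ differ by $(s-s^p)\det(v,x)^p$. Since $|T|>p$, this is not always zero, so $P_p$ is not Moufang.

Let $\tau(y)=\exp(2\pi i\operatorname{Tr}_{F/\FF_p}(y)/p)$, and use the basis $e^c_{s,x}=\sum_y\overline{\tau(cy)}\,(s,x,y)$, where $c\in F$, $s\in T$, $x\in F^2$. In $P_j$ we have
\[
 L_{(t,v,u)}\,e^c_{s,x}=\tau\bigl(csu+c\det(v,x)^j\bigr)\,e^c_{ts,\,v+tx}\,.
\]
Consider the linear map that fixes each $e^0_{s,x}$ and sends $e^{d^p}_{s,x}$ to $e^d_{d^{p-1}s,\,x}$ for $d\neq0$. Since $\tau(y^p)=\tau(y)$, it intertwines the left translations of $P_p$ with those of $P_1$. So the two loops have the same determinant. Their order is $192$ for $F=\FF_4$, and the odd number $13\cdot3^9$ for $F=\FF_{27}$.
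\end{example}

\begin{thebibliography}{99}

\bibitem{BGPR} D. A. S. de Barros, A. Grishkov, R. M. Pires and M. Rasskazova, \emph{The half-automorphism group of code loops}, arXiv:2601.02355 (2026).

\bibitem{Bruck} R. H. Bruck, \emph{A Survey of Binary Systems}, Springer, Berlin, 1958.

\bibitem{Burnside} W. Burnside, \emph{On the outer isomorphisms of a group}, Proc. London Math. Soc. (2) \textbf{11} (1913), 40--42.

\bibitem{DJW} D. Donovan, K. W. Johnson and I. M. Wanless, \emph{Permanents and determinants of Latin squares}, J. Combin. Des. \textbf{24} (2016), 132--148.

\bibitem{FJ} D. Ford and K. W. Johnson, \emph{Determinants of Latin squares of order 8}, Experiment. Math. \textbf{5} (1996), 317--325.

\bibitem{FS} E. Formanek and D. Sibley, \emph{The group determinant determines the group}, Proc. Amer. Math. Soc. \textbf{112} (1991), 649--656.

\bibitem{GG} S. Gagola III and M. L. Merlini Giuliani, \emph{Half-isomorphisms of Moufang loops of odd order}, J. Algebra Appl. \textbf{11} (2012).

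\bibitem{Gl} G. Glauberman, \emph{On loops of odd order II}, J. Algebra \textbf{8} (1968), 393--414.

\bibitem{GlW} G. Glauberman and C. R. B. Wright, \emph{Nilpotence of finite Moufang 2-loops}, J. Algebra \textbf{8} (1968), 415--417.

\bibitem{GW} C. S. Gordon and E. N. Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Differential Geom. \textbf{19} (1984), 241--256.

\bibitem{GGRS} A. Grishkov, M. L. Merlini Giuliani, M. Rasskazova and L. Sabinina, \emph{Half-isomorphisms of finite automorphic Moufang loops}, Comm. Algebra \textbf{44} (2016), 4252--4261.

\bibitem{HJ} H.-J. Hoehnke and K. W. Johnson, \emph{The 1-, 2-, and 3-characters determine a group}, Bull. Amer. Math. Soc. \textbf{27} (1992), 243--245.

\bibitem{Hsu} T. Hsu, \emph{Moufang loops of class 2 and cubic forms}, Math. Proc. Cambridge Philos. Soc. \textbf{128} (2000), 197--222.

\bibitem{J} K. W. Johnson, \emph{Latin square determinants}, in: Algebraic, Extremal and Metric Combinatorics 1986, London Math. Soc. Lecture Note Ser. \textbf{131}, Cambridge Univ. Press, 1988, 146--154.

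\bibitem{KSV} M. Kinyon, I. Stuhl and P. Vojt\v{e}chovsk\'{y}, \emph{Half-isomorphisms of Moufang loops}, J. Algebra \textbf{450} (2016), 152--161.

\bibitem{Liebeck} M. W. Liebeck, \emph{The classification of finite simple Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 33--47.

\bibitem{Man} R. Mansfield, \emph{A group determinant determines its group}, Proc. Amer. Math. Soc. \textbf{116} (1992), 939--941.

\bibitem{Scott} W. R. Scott, \emph{Half-homomorphisms of groups}, Proc. Amer. Math. Soc. \textbf{8} (1957), 1141--1144.

\end{thebibliography}

\end{document}
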